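\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\ps}[1]{\C[\![#1]\!]}
\newcommand{\ls}[1]{\C(\!(#1)\!)}

\title{\bf KP integrability of triple Hodge integrals.\\
A short proof via the Heisenberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
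\maketitle

\begin{abstract}
Alexandrov proved that a rank one Givental operator agrees with a Heisenberg--Virasoro symmetry of the KP hierarchy, up to a linear change of variables, exactly when it generates triple Hodge integrals with the Calabi--Yau condition. We give a short proof of both directions of this theorem, including the explicit form of the symmetry. We compare the two operators through their action on the Heisenberg algebra. The comparison forces a vector field in one variable to be a cubic polynomial, by a parity argument, and a single beta integral then identifies the Givental operator. KP integrability of the triple Hodge integrals and of their $\Theta$-version follows.
\end{abstract}

\bigskip
{\small\bf MSC 2020 Primary: 37K10, 14N35; Secondary: 81R10, 14N10.}

\tableofcontents

\section{Introduction}

The Kontsevich--Witten tau-function can be deformed by two groups. The Givental group takes it to generating functions of Hodge integrals, and the Heisenberg--Virasoro group takes it to other solutions of the KP hierarchy. Kazarian \cite{Kaz} showed that linear Hodge integrals solve the KP hierarchy after a linear change of variables. Liu and Wang \cite{LW} traced this fact to an identity between an element of the first group and an element of the second.

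Alexandrov \cite{Ale} found all identities of this kind. They form a two-parameter family, which corresponds to triple Hodge integrals with the Calabi--Yau condition, and so these integrals are KP integrable as well. This consequence now has other proofs. Kramer \cite{Kra} derived it from the Mari\~no--Vafa formula, and KP integrability is known for topological recursion on any rational spectral curve \cite{ABDKS}. Those results concern particular generating functions. For the operator identity together with its converse, the only proof known to us is the original one.

That proof factorizes each of the two operators into a change of variables and the exponential of a second order operator. The second order parts are compared using Grunsky coefficients and a double Laplace transform. The resulting equations are solved in a fixed gauge by an induction on Taylor coefficients with two cases. The Givental series is then evaluated in three cases, and the changes of variables are matched by a separate computation.

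In this paper we prove the whole statement, Theorem \ref{thm:main}, without factorizing either operator. We ask instead when their quotient $\Phi$ respects products. The commutation relations with the Heisenberg algebra answer this in a few lines (Lemma \ref{lem:mult}), and the answer contains the change of variables. It says that the successive images of $w=1/z$ under a certain vector field $D$ are polynomials in $w$, up to even power series. A parity argument applied to $Dw$ and $D^2w$ shows that this happens only if $Dw$ is itself a cubic polynomial (Lemma \ref{lem:cubic}). One beta integral gives the Givental series for all values of the parameters (Lemma \ref{lem:beta}). The only outside facts used for Theorem \ref{thm:main} are Laplace's method, Euler's beta integral and Stirling's series.

The theorems proved here are Alexandrov's, and several ingredients also come from earlier work. The encoding of linear forms by polynomials in $w$, with a cubic vector field acting on them, appears in \cite{Kaz}. It is used in \cite{LW,Ale}, where the principal parts that occur below are computed. The realization of Givental's symplectic space by odd Laurent series is standard \cite{GivA}. The role of $d/dx$ in producing an $R$-matrix from a spectral curve is familiar from \cite[Appendix B]{Eyn2}. The beta integral is taken from \cite{Eyn1,Ale}. Our two conditions on $Dw$ and $D^2w$ are the counterparts of the equations $M_1=M_3=0$ of \cite{Ale}. What we add is the direct criterion of Lemma \ref{lem:mult} and the solution of these two conditions without induction in Lemma \ref{lem:cubic}.

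Section \ref{sec:groups} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:hodge} we deduce the KP integrability of triple Hodge and $\Theta$-Hodge integrals, Theorems \ref{thm:hodge} and \ref{thm:theta}.

\section{Two groups and the Heisenberg algebra}\label{sec:groups}

In this section we record how each group acts on the Heisenberg algebra and compare the two actions. We work with the algebras
\[
\F=\C[t_1,t_2,t_3,\dots],\qquad
\F^o=\C[T_0,T_1,T_2,\dots]\subset\F,\qquad T_k=(2k+1)!!\,t_{2k+1},
\]
graded by $\deg t_k=k$. Until Section \ref{sec:hodge}, $\hbar$ is a nonzero complex number. The exponential of an operator that lowers the degree is a finite sum on each polynomial, is invertible, and fixes $1$.

For a Laurent series $b=\sum b_kz^k\in\ls{z}$ with finite principal part, put
\begin{equation}
\hJ[b]=\sum_k b_k\hJ_k,\qquad
\hJ_k=\frac{\p}{\p t_k},\quad \hJ_{-k}=kt_k\quad(k>0),\qquad \hJ_0=0 .
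\end{equation}
Let $w=1/z$. If $b\in w\C[w]$, then $\hJ[b]$ is multiplication by the linear form obtained from $b$ by the rule $w^k\mapsto kt_k$. If $b\in\ps{z}$, then $e^{\hJ[b]}$ is a translation of the variables, and all such operators $\hJ[b]$ commute.

\subsection{Givental operators}

An element of the rank one Givental group \cite{Giv} is a series
\[
R(u)=\sum_{i\ge0}R_iu^i=\exp\sum_{k\ge1}\rho_ku^{2k-1}.
\]
Its quantization without the dilaton shift is the operator $\hU=\exp\sum_{k\ge1}\rho_k\hW_k$ on $\F^o$, where
\begin{equation}
\hW_k=-\sum_{m\ge0}T_m\frac{\p}{\p T_{m+2k-1}}
+\frac12\sum_{m=0}^{2k-2}(-1)^m\frac{\p^2}{\p T_m\,\p T_{2k-2-m}} .
\end{equation}
The Givental operator is obtained by the shift $T_1\mapsto T_1-\hbar^{-1}$:
\begin{equation}\label{Rhat}
\hR=e^{-\hbar^{-1}\p/\p T_1}\;\hU\;e^{\hbar^{-1}\p/\p T_1}
=\exp\sum_{k\ge1}\rho_k\Bigl(\hW_k+\hbar^{-1}\frac{\p}{\p T_{2k}}\Bigr).
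\end{equation}

For $j\ge0$, with $(-1)!!=1$, define
\begin{equation}
e_j=\frac{(2j-1)!!}{z^{2j+1}},\qquad e_{-j-1}=\frac{(-1)^{j+1}z^{2j+1}}{(2j+1)!!},
\end{equation}
so that $\hJ[e_j]=T_j$ and $\hJ[e_{-j-1}]=(-1)^{j+1}\p/\p T_j$. For all integers $j$ we have $e_{j+1}=-z^{-1}e_j'$. The commutators
\[
[\hW_k,T_j]=
\begin{cases}
-T_{j-2k+1},& j\ge 2k-1,\\
(-1)^j\,\p/\p T_{2k-2-j},& j\le 2k-2,
\end{cases}
\qquad
\Bigl[\hW_k,\frac{\p}{\p T_j}\Bigr]=\frac{\p}{\p T_{j+2k-1}}
\]
combine into the single formula $[\hW_k,\hJ[e_j]]=-\hJ[e_{j-2k+1}]$, valid for all integers $j$. Exponentiating, we get
\begin{equation}\label{Uconj}
\hU^{-1}\,\hJ[e_j]\,\hU=\sum_{i\ge0}R_i\,\hJ[e_{j-i}].
\end{equation}

\subsection{Heisenberg--Virasoro operators}

The Virasoro operators are
\begin{equation}
\hL_m=\frac12\sum_{i+j=-m}ij\,t_it_j+\sum_k kt_k\frac{\p}{\p t_{k+m}}
+\frac12\sum_{i+j=m}\frac{\p^2}{\p t_i\,\p t_j},
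\end{equation}
where all indices of the variables are positive. As in \cite{Ale}, the symmetries to be compared with $\hR$ are products of a translation and an operator
\[
\hV=\exp\sum_{m>0}a_m\hL_m .
\]
Remark \ref{rem:lower} shows that the other generators add nothing.

The relation $[\hL_m,\hJ_k]=-k\hJ_{k+m}$ can be written as $[\hL_m,\hJ[b]]=\hJ[-z^{m+1}b']$. The exponential of a vector field acts on series by substitution, so
\begin{equation}\label{Vconj}
\hV\,\hJ[b]\,\hV^{-1}=\hJ[b\circ f],\qquad
f=\exp\Bigl(-\sum_{m>0}a_mz^{m+1}\frac{d}{dz}\Bigr)\cdot z .
\end{equation}
The coefficient of $z^{m+1}$ in $f$ is $-a_m$ plus a polynomial in $a_1,\dots,a_{m-1}$. Thus every $f\in z+z^2\ps{z}$ corresponds to exactly one $\hV$. Put
\begin{equation}
x=\frac{f^2}{2},\qquad D=-\frac{d}{dx}=-\frac1f\frac{d}{df}.
\end{equation}
From now on, \emph{even} and \emph{odd} refer to the involution $f\mapsto-f$ of the field $\ls{z}=\ls{f}$. The even power series form the ring $\ps{x}$. The derivation $D$ preserves parity, preserves $\ps{x}$, and is injective on odd series.

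For a power series $b=\sum_{m\ge0}\tilde b_mf^m$, formula \eqref{Vconj} gives $\hJ[b]\,\hV=\hV\sum_{m>0}\tilde b_m\,\p/\p t_m$. The last sum kills $\F^o$ exactly when $\tilde b_m=0$ for all odd $m$. Therefore, for $b\in\ps{z}$,
\begin{equation}\label{kill}
\hJ[b]\ \text{vanishes on}\ \hV\F^o\quad\Longleftrightarrow\quad b\in\ps{x}.
\end{equation}

\subsection{Quotient of the two operators}

Fix arbitrary $R$ and $f$, and consider
\begin{equation}
\Phi=\hV\hU^{-1}\colon\ \F^o\to\F,\qquad \chi_j=\sum_{i\ge0}R_i\,e_{j-i}(f)\quad(j\in\mathbb Z).
\end{equation}
The series $\chi_j$ are odd, $\chi_{j+1}=D\chi_j$, and
\begin{equation}\label{chi0}
\chi_0=\sum_{i\ge0}\frac{(-1)^iR_i}{(2i-1)!!}\,f^{2i-1}=\frac1f+O(f).
\end{equation}
By \eqref{Uconj} and \eqref{Vconj},
\begin{equation}\label{inter}
\Phi\,\hJ[e_j]=\hJ[\chi_j]\,\Phi,\qquad \Phi(1)=1.
\end{equation}
Let $\A=\C[w]+\ps{x}$ be the vector space of Laurent series in $z$ whose regular part is even.

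\begin{lemma}\label{lem:mult}
The map $\Phi$ is an algebra homomorphism if and only if $\chi_j\in\A$ for all $j\ge0$. It is then the linear substitution $T_j\mapsto\hJ[\chi_j^-]\cdot1$, where $\chi_j^-\in w\C[w]$ is the principal part of $\chi_j$.
\end{lemma}

\begin{proof}
Write $\chi_j=\chi_j^-+\chi_j^+$ and $\ell_j=\hJ[\chi_j^-]\cdot1$. For $j\ge0$ and $Z\in\F^o$, formula \eqref{inter} reads
\[
\Phi(T_jZ)=\ell_j\,\Phi(Z)+\hJ[\chi_j^+]\,\Phi(Z).
\]
Taking $Z=1$ gives $\Phi(T_j)=\ell_j$. Hence $\Phi$ is multiplicative exactly when every $\hJ[\chi_j^+]$ vanishes on $\Phi(\F^o)=\hV\F^o$. By \eqref{kill}, this means that $\chi_j^+\in\ps{x}$.
\end{proof}

\begin{lemma}\label{lem:cubic}
We have $\chi_j\in\A$ for all $j\ge0$ if and only if $\chi_0$ is the odd part of $w$ and $Dw$ is a monic cubic polynomial in $w$. In this case $\chi_j-D^jw\in\ps{x}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
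By \eqref{chi0} the principal part of $\chi_0$ is $w$. So $\chi_0\in\A$ if and only if $\chi_0-w\in\ps{x}$. Since $\chi_0$ is odd, this says that $\chi_0$ is the odd part of $w$. Assume that this holds. Then $\chi_j-D^jw\in\ps{x}$, and the remaining conditions become $D^jw\in\A$ for $j\ge1$. They are satisfied if $Dw\in\C[w]$.

Conversely, suppose that $Dw$ and $D^2w$ lie in $\A$. Since $Dw=1/(z^2x'(z))=z^{-3}(1+O(z))$, we can write
\[
Dw=P(w)+g,\qquad P\ \text{a monic cubic},\qquad g\in x\ps{x}.
\]
We must show that $g=0$. From
\[
D^2w=P'(w)P(w)+P'(w)\,g+Dg
\]
we get $P'(w)\,g\in\A$. This product has no pole because $g=O(z^2)$, so it is even.

Suppose that $g\ne0$. Then $P'(w)$ is a ratio of even series, hence even. Write $P(w)=\tilde w^3+\gamma\tilde w+\delta$ with $\tilde w=w+\mathrm{const}$. Since $P'(w)=3\tilde w^2+\gamma$, the series $\tilde w^2$ is even, so $\tilde w$ is either even or odd. It begins with $1/f$, so it is odd. But then
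\[
\delta+g=D\tilde w-\tilde w^3-\gamma\tilde w
\]
is both even and odd, and therefore vanishes. As $g$ has no constant term, $g=0$, a contradiction.
\end{proof}

\subsection{Identification of the group elements}

It remains to compute the odd part of $w$ when $Dw$ is a cubic. For $\alpha,\beta\in\C$ put
\begin{equation}\label{pqr}
p=\alpha(\alpha-\beta),\qquad q=\alpha\beta,\qquad r=\beta(\beta-\alpha),
\end{equation}
and, with $B_{2k}$ the Bernoulli numbers,
\begin{equation}
R^{\alpha,\beta}(u)=\exp\Bigl(-\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}
\bigl(p^{2k-1}+q^{2k-1}+r^{2k-1}\bigr)u^{2k-1}\Bigr).
\end{equation}

\begin{lemma}\label{lem:beta}
Suppose that $Dw=(w-w_0)(w-w_0+\alpha)(w-w_0+\beta)$ for some $w_0,\alpha,\beta\in\C$. Then $\chi_0$ is the odd part of $w$ if and only if $R=R^{\alpha,\beta}$.
\end{lemma}

\begin{proof}
Expand $w=\sum_{m\ge-1}c_mf^m$. In view of \eqref{chi0}, we have to prove that
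\begin{equation}\label{goal}
\sum_{i\ge0}(2i-1)!!\,c_{2i-1}u^i=R^{\alpha,\beta}(-u).
\end{equation}
Replacing the coordinate $z$ by $1/(w-w_0)$ changes only $c_0$, so we may take $w_0=0$. The hypothesis then reads
\begin{equation}\label{dx}
dx=f\,df=\frac{z\,dz}{(1+\alpha z)(1+\beta z)} .
\end{equation}
The coefficients of $f$, and hence the $c_m$, are polynomials in $\alpha$ and $\beta$. So are the coefficients of $R^{\alpha,\beta}$. It is therefore enough to prove \eqref{goal} for real $\alpha>\beta>0$, when $p,q>0$.

The function $s=\frac{\beta(1+\alpha z)}{\alpha(1+\beta z)}$ maps the interval $-1/\alpha<z<\infty$ onto $0<s<1$, and its value at $z=0$ is $s_0=\beta/\alpha=q/(p+q)$. Differentiation shows that
\[
x=-\frac1p\log\frac{s}{s_0}-\frac1q\log\frac{1-s}{1-s_0},\qquad
w\,dx=\frac{ds}{(\alpha-\beta)\,s}.
\]
In particular $x\to+\infty$ at both ends of the interval, and $f$ maps the interval diffeomorphically onto $\mathbb R$. The function $wf$ is smooth and grows at most linearly in $f$. By Laplace's method, the left side of \eqref{goal} is the asymptotic expansion, as $u\to0^+$, of
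\[
I(u)=\frac1{\sqrt{2\pi u}}\int_{\mathbb R}wf\,e^{-f^2/2u}\,df
=\frac1{\sqrt{2\pi u}}\int_0^1\Bigl(\frac s{s_0}\Bigr)^{\mu}\Bigl(\frac{1-s}{1-s_0}\Bigr)^{\nu}\frac{ds}{(\alpha-\beta)s},
\]
where $\mu=1/(pu)$ and $\nu=1/(qu)$. We have $s_0=\mu/(\mu+\nu)$, $\nu/(\mu+\nu)=(\alpha-\beta)/\alpha$ and $1/\mu+1/\nu=\alpha^2u$. Writing $\Gamma(\lambda)=\sqrt{2\pi/\lambda}\,(\lambda/e)^\lambda\,\Gamma^*(\lambda)$, we obtain from Euler's beta integral
\[
I(u)=\frac1{\alpha\sqrt{2\pi u}}\,\frac{(\mu+\nu)^{\mu+\nu}}{\mu^\mu\nu^\nu}\,
\frac{\Gamma(\mu)\Gamma(\nu)}{\Gamma(\mu+\nu)}
=\frac{\Gamma^*(\mu)\Gamma^*(\nu)}{\Gamma^*(\mu+\nu)} .
\]
Since $1/(\mu+\nu)=-ru$, Stirling's series $\log\Gamma^*(\lambda)\sim\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}\lambda^{1-2k}$ gives \eqref{goal}.
\end{proof}

We now pass to the parameters of \cite{Ale}. Pairs $(\alpha,\beta)$ with $\alpha\neq0$ correspond to pairs $(p,q)$ with $p+q\ne0$, together with a choice of square root:
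\[
\alpha=\sqrt{p+q},\qquad \beta=\frac q{\sqrt{p+q}},\qquad r=-\frac{pq}{p+q}.
\]
For these pairs $R^{\alpha,\beta}$ is the series
\begin{equation}\label{Rqp}
R_{q,p}(u)=\exp\Bigl(-\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}
\Bigl(p^{2k-1}+q^{2k-1}-\Bigl(\frac{pq}{p+q}\Bigr)^{2k-1}\Bigr)u^{2k-1}\Bigr).
\end{equation}
Since $R^{\alpha,\beta}=R^{\beta,\alpha}$, the only member of the family left out is the trivial one, $R^{0,0}=1$.

Given $p$ and $q$, define $f$ by \eqref{dx} and the coefficients $a_k$ by \eqref{Vconj}. Put
\begin{equation}\label{yv}
y=\int_0^z w\,dx,\qquad \sum_{k}v_kz^k=\int_0^z(f-y)\,dx .
\end{equation}
As $f-y=O(z^2)$, we have $v_k=0$ for $k<4$. Finally, define linear forms by
\begin{equation}\label{Tqp}
T_0^{q,p}=t_1,\qquad
T_{j+1}^{q,p}=\Bigl(q\hL_0+\frac{2q+p}{\sqrt{p+q}}\,\hL_{-1}+\hL_{-2}-\frac{t_1^2}2\Bigr)\cdot T_j^{q,p}.
\end{equation}

\begin{theorem}[Alexandrov]\label{thm:main}
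Let $\hR$ be a rank one Givental operator. A linear change of variables ${\bf T}={\bf T}({\bf t})$ and constants $a_k,v_k$ such that
\begin{equation}\label{main}
\bigl(\hR\cdot Z\bigr)\big|_{{\bf T}={\bf T}({\bf t})}
=e^{\hbar^{-1}\sum_{k>0}v_k\p/\p t_k}\;e^{\sum_{k>0}a_k\hL_k}\cdot Z
\qquad\text{for all }Z\in\F^o
\end{equation}
exist if and only if $R=1$ or $R$ belongs to the family \eqref{Rqp}. For $R=R_{q,p}$, the identity holds with the $a_k$ determined by \eqref{dx}, the $v_k$ given by \eqref{yv}, and ${\bf T}({\bf t})={\bf T}^{q,p}({\bf t})$.
\end{theorem}

\begin{proof}
Note that $\p/\p T_1=\hJ[e_{-2}]$ and $e_{-2}=z^3/3$. For any $R$ and $f$, formulas \eqref{Rhat}, \eqref{inter} and \eqref{Vconj} give the following identity on $\F^o$:
\begin{equation}\label{shift}
\Phi\,\hR=e^{-\hbar^{-1}\hJ[\chi_{-2}]}\;\hV\;e^{\hbar^{-1}\hJ[e_{-2}]}
=e^{\hbar^{-1}\hJ[f^3/3-\chi_{-2}]}\;\hV .
\end{equation}

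Suppose that \eqref{main} holds. Then $\hV\hR^{-1}$ is a substitution followed by a translation, so it is an algebra homomorphism. By \eqref{shift}, $\Phi$ differs from it by another translation, and is a homomorphism too. By Lemmas \ref{lem:mult} and \ref{lem:cubic}, $Dw$ is a monic cubic in $w$ and $\chi_0$ is the odd part of $w$. Every monic cubic has the form required in Lemma \ref{lem:beta}, so $R=R^{\alpha,\beta}$ for some $\alpha$ and $\beta$.

For the converse, the case $R=1$ is trivial. Let $R=R_{q,p}$ and let $f$ be given by \eqref{dx}, so that
\[
D=w(w+\alpha)(w+\beta)\frac d{dw}
=\Bigl(qw+\frac{2q+p}{\sqrt{p+q}}\,w^2+w^3\Bigr)\frac d{dw}.
\]
By Lemma \ref{lem:beta}, $\chi_0$ is the odd part of $w$. By Lemmas \ref{lem:cubic} and \ref{lem:mult}, $\Phi$ is the substitution $T_j\mapsto\hJ[D^jw]\cdot1$. Under the rule $w^k\mapsto kt_k$, the operator $w^{m+1}d/dw$ becomes the first order part of $\hL_{-m}$. Hence $\hJ[D^jw]\cdot1=T_j^{q,p}$, and the left sides of \eqref{shift} and \eqref{main} agree.

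To compare the right sides, let $Y=\int_0^zy\,dx$, so that $\sum v_kz^k=f^3/3-Y$ and $D^2Y=w$. The odd part of $Y$ and the odd series $\chi_{-2}$ have the same image $\chi_0$ under $D^2$, so they are equal. Thus $Y-\chi_{-2}\in\ps{x}$, and by \eqref{kill} we may replace $\chi_{-2}$ with $Y$ in \eqref{shift}. This gives \eqref{main}.
\end{proof}

By linearity, \eqref{main} extends to every series $Z$ to which both sides can be applied term by term. The proof of necessity did not use the linearity of the change of variables, so nonlinear substitutions give no further examples.

\begin{remark}\label{rem:lower}
The generators with non-positive indices give no further examples either. Suppose that \eqref{main} holds with an additional factor
\[
G=C\,e^{\sum_{k>0}b_k\hJ_{-k}}\,e^{\sum_{k>1}d_k\hL_{-k}}\,e^{d_1\hL_{-1}}\,e^{d_0\hL_0}
\]
in front of its right side. Taking $Z=1$ gives $G\cdot1=1$, so $C=1$. If the first two exponents are not both zero, let $k$ be the lowest degree occurring in them. The degree $k$ part of $G\cdot1$ is then $kb_kt_k+\frac12d_k\sum_{i+j=k}ij\,t_it_j\ne0$, a contradiction. So $G=e^{d_1\hL_{-1}}e^{d_0\hL_0}$. This is an invertible linear change of variables, and it can be absorbed into ${\bf T}({\bf t})$.
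\end{remark}

\section{Application to Hodge integrals}\label{sec:hodge}

We now apply Theorem \ref{thm:main} to tau-functions. We use the standard fact that $\hJ_k$ and $\hL_k$ belong to $\widehat{\mathfrak{gl}}(\infty)$, so that their exponentials take KP tau-functions to KP tau-functions whenever the action is defined \cite{MJD,Kaz}.

On each polynomial both sides of \eqref{main} are polynomial in $\hbar^{-1}$, so we may treat $\hbar$ as a formal variable. Call a series in $\hbar$ and ${\bf t}$ \emph{$\kappa$-bounded} if each of its monomials $\hbar^mt^\lambda$ satisfies $\deg t^\lambda\le\kappa m$, where $\kappa$ is a positive integer. Give this monomial the weight $(\kappa+1)m-\deg t^\lambda$. The weight is at least $m$, so such a series has only finitely many terms below any given weight. The following operators preserve the bound and do not lower the weight: $\hW_k$ and $\hL_k$ for $k>0$, the substitution \eqref{Tqp}, and $\hbar^{-1}\p/\p t_k$ for $k>\kappa$. Hence the operators built from them can be applied to $\kappa$-bounded series term by term. In particular, \eqref{main} holds for $R=R_{q,p}$ and all $3$-bounded series $Z$ in the odd times.

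\subsection{Triple Hodge integrals}

For a family of cohomology classes $\Omega_{g,n}$ on the moduli spaces $\Mgn$ of stable curves, put
\begin{equation}
Z[\Omega]=\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_1,\dots,k_n\ge0}
T_{k_1}\cdots T_{k_n}\int_{\Mgn}\Omega_{g,n}\,\psi_1^{k_1}\cdots\psi_n^{k_n}.
\end{equation}
By Kontsevich's theorem \cite{Kon}, $\tau_{KW}=Z[1]$ is a KdV tau-function, that is, a KP tau-function independent of the even times. It is $3$-bounded, because $\sum k_i=3g-3+n$ gives $\sum(2k_i+1)=3(2g-2+n)$.

Let $\mathrm{ch}_k$ be the components of the Chern character of the Hodge bundle. Its Chern polynomial is $\Lambda_g(u)=\exp\sum_{k\ge1}(2k-2)!\,\mathrm{ch}_{2k-1}u^{2k-1}$. Mumford's formula \cite{Mum}, in the operator form of \cite{FP,Giv}, states that
\begin{equation}\label{mumford}
Z\bigl[e^{\sum s_k\mathrm{ch}_{2k-1}}\bigr]=\hR\cdot\tau_{KW},\qquad
R(u)=\exp\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\,s_ku^{2k-1}.
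\end{equation}
The triple Hodge class with the Calabi--Yau condition is
\[
\Omega^{q,p}_{g,n}=\Lambda_g(-p)\,\Lambda_g(-q)\,\Lambda_g\Bigl(\frac{pq}{p+q}\Bigr).
\]
For this class $s_k=-(2k-2)!\,(p^{2k-1}+q^{2k-1}+r^{2k-1})$, so the series in \eqref{mumford} is $R_{q,p}$. Taking $Z=\tau_{KW}$ in \eqref{main}, we obtain the following result.

\begin{theorem}[Alexandrov]\label{thm:hodge}
With $a_k$ and $v_k$ as in Theorem \ref{thm:main},
\begin{equation}
Z[\Omega^{q,p}]\big|_{{\bf T}={\bf T}^{q,p}({\bf t})}
=e^{\hbar^{-1}\sum_{k\ge4}v_k\p/\p t_k}\;e^{\sum_{k>0}a_k\hL_k}\cdot\tau_{KW}.
\end{equation}
In particular, the left side is a tau-function of the KP hierarchy.
\end{theorem}

\subsection{Triple \texorpdfstring{$\Theta$}{Theta}-Hodge integrals}

Let $\Theta_{g,n}\in H^{4g-4+2n}(\Mgn)$ be Norbury's classes \cite{Nor1}. We need two known results about them. First, $Z[\Theta]$ is the Br\'ezin--Gross--Witten tau-function $\tau_{BGW}$ of the KdV hierarchy. This was conjectured in \cite{Nor1} and proved in \cite{CGG}. The series is $1$-bounded, because now $\sum k_i=g-1$. Second, multiplication by $\Theta$ moves the dilaton shift in \eqref{mumford} from $T_1$ to $T_0$ \cite[Proposition 3.9]{Nor2}:
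\begin{equation}\label{norbury}
Z\bigl[\Theta\,e^{\sum s_k\mathrm{ch}_{2k-1}}\bigr]=\hR^0\cdot Z[\Theta],\qquad
\hR^0=\exp\sum_{k\ge1}\rho_k\Bigl(\hW_k+\hbar^{-1}\frac{\p}{\p T_{2k-1}}\Bigr),
\end{equation}
with the same series $R$.

\begin{theorem}[Alexandrov]\label{thm:theta}
Let $a_k$, $f$ and $y$ be as in Theorem \ref{thm:main}, and let $f-y=\sum_{k\ge2}v_k^0z^k$. Then
\begin{equation}
Z[\Theta\,\Omega^{q,p}]\big|_{{\bf T}={\bf T}^{q,p}({\bf t})}
=e^{\hbar^{-1}\sum_{k\ge2}v^0_k\p/\p t_k}\;e^{\sum_{k>0}a_k\hL_k}\cdot\tau_{BGW}.
\end{equation}
In particular, the left side is a tau-function of the KP hierarchy.
\end{theorem}

\begin{proof}
We have $\hR^0=e^{-\hbar^{-1}\p/\p T_0}\,\hU\,e^{\hbar^{-1}\p/\p T_0}$, where $\p/\p T_0=-\hJ[e_{-1}]$ and $e_{-1}=-z$. The computation \eqref{shift} now gives
\[
\Phi\,\hR^0=e^{\hbar^{-1}\hJ[f+\chi_{-1}]}\;\hV .
\]
For $R=R_{q,p}$, we have seen that $\Phi$ is the substitution ${\bf T}={\bf T}^{q,p}({\bf t})$. Since $D(-y)=w$, the series $\chi_{-1}$ is the odd part of $-y$, and by \eqref{kill} it may be replaced with $-y$. The resulting identity extends to $1$-bounded series. Apply it to $\tau_{BGW}$ and use \eqref{norbury}.
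\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} A.~Alexandrov, \emph{KP integrability of triple Hodge integrals. I. From Givental group to hierarchy symmetries}, arXiv:2009.01615.

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Any topological recursion on a rational spectral curve is KP integrable}, Commun. Math. Phys. 407 (2026), article 69, arXiv:2406.07391.

\bibitem{CGG} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto, \emph{Relations on $\overline{\mathcal M}_{g,n}$ and the negative $r$-spin Witten conjecture}, arXiv:2205.15621.

\bibitem{Eyn1} B.~Eynard, \emph{Intersection numbers of spectral curves}, arXiv:1104.0176.

\bibitem{Eyn2} B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, arXiv:1110.2949.

\bibitem{FP} C.~Faber, R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000), 173--199.

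\bibitem{Giv} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

\bibitem{GivA} A.~Givental, \emph{$A_{n-1}$ singularities and $n$KdV hierarchies}, Mosc. Math. J. 3 (2003), 475--505.

\bibitem{Kaz} M.~Kazarian, \emph{KP hierarchy for Hodge integrals}, Adv. Math. 221 (2009), 1--21, arXiv:0809.3263.

\bibitem{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Commun. Math. Phys. 147 (1992), 1--23.

\bibitem{Kra} R.~Kramer, \emph{KP hierarchy for Hurwitz-type cohomological field theories}, Commun. Number Theory Phys. 17 (2023), 249--291, arXiv:2107.05510.

\bibitem{LW} X.~Liu, G.~Wang, \emph{Connecting the Kontsevich--Witten and Hodge tau-functions by the $\widehat{GL(\infty)}$ operators}, arXiv:1503.05268.

\bibitem{MJD} T.~Miwa, M.~Jimbo, E.~Date, \emph{Solitons: Differential Equations, Symmetries and Infinite Dimensional Algebras}, Cambridge University Press, 2000.

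\bibitem{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and Geometry, Vol.~II, Birkh\"auser, 1983, 271--328.

\bibitem{Nor1} P.~Norbury, \emph{A new cohomology class on the moduli space of curves}, arXiv:1712.03662.

\bibitem{Nor2} P.~Norbury, \emph{Gromov--Witten invariants of $\mathbb P^1$ coupled to a KdV tau function}, arXiv:1812.04221.

\end{thebibliography}

\end{document}
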